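\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Nn}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Wei}{\operatorname{Wei}}
\newcommand{\Fre}{\operatorname{Fre}}

\title[Extreme values for arbitrary shifts]{Extreme values for toral translations with arbitrary shifts and sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
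\begin{abstract}
We find the limit laws for the extremes of the normalised $r$-th nearest neighbour distances between a fixed point $\xi\ne0$ of $\T^d$ and the orbit of a random translation. Das, Ghosh and Narasimhan treated $d=1$, shifts of Diophantine type and lacunary sampling times. We allow every dimension, every non-zero shift and arbitrary sampling times. Their Weibull law for $r=1$ and their Fr\'echet law, which we extend to all $r$, hold for every irrational shift. Their Weibull law for $r\ge2$ does not, and we determine exactly the shifts for which it holds. We also compute the corresponding logarithm law for every non-zero shift.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge1$ and a norm on $\R^d$ with closed unit ball $B$. Write $\|x\|$ for the induced distance from $x\in\T^d=\R^d/\Z^d$ to $0$. For $\alpha,\xi\in\T^d$ with $\xi\neq0$, an integer $r\ge1$ and a real number $T\ge r$, put
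\[
k^{(r)}_\xi(T;\alpha):=T\cdot\big(\text{the $r$-th smallest of }\|q\alpha-\xi\|,\ 0\le q\le T\big)^d .
\]
For random $\alpha$ this quantity is usually of order one, but it is occasionally very small or very large. For a finite set $\Delta\subset[r,\infty)$ these events are recorded by
\[
\mm^{(r)}_\xi(\Delta):=\min_{T\in\Delta}k^{(r)}_\xi(T;\cdot),\qquad
\MM^{(r)}_\xi(\Delta):=\max_{T\in\Delta}k^{(r)}_\xi(T;\cdot),
\]
which we regard as random variables on $(\T^d,\Leb)$. Let $\Wei(c,a)$ and $\Fre(c,a)$ be the laws on $(0,\infty)$ with distribution functions $1-e^{-cs^a}$ and $e^{-c/s^a}$.

Das, Ghosh and Narasimhan \cite[Theorem 1.5]{DGN} considered $d=1$, a shift of Diophantine type, that is, $\log(1/\|q\xi\|)=O(\log q)$, and sets with
\begin{equation}\label{lac}
|\Delta_n|\to\infty,\quad
\frac{\min_{T\ne T'\in\Delta_n}|\log (T/T')|}{\log|\Delta_n|}\to\infty,\quad
\frac{\min_{T\in\Delta_n}\log T}{\log|\Delta_n|}\to\infty .
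\end{equation}
They proved that
\begin{equation}\label{DGN}
\begin{gathered}
|\Delta_n|\,\mm^{(1)}_\xi(\Delta_n)\Rightarrow\Wei(2,1),\qquad
|\Delta_n|^{-1}\MM^{(1)}_\xi(\Delta_n)\Rightarrow\Fre(\pi^{-2},1),\\
|\Delta_n|^{1/2}\mm^{(r)}_\xi(\Delta_n)\Rightarrow
\Wei\Big(\tfrac{12}{\pi^2}\big(\tfrac1{(r-1)^2}-\tfrac1{r^2}\big),2\Big)\quad(r\ge2).
\end{gathered}
\end{equation}
We determine what happens when the restrictions on $d$, $\xi$ and $\Delta_n$ are all dropped. Nearby times carry almost the same information, so the cardinality of $\Delta$ must first be replaced by better measures of size. Throughout, $D:=d+1$.

\begin{definition}
Let $\Delta=\{T_1<T_2<\cdots\}$ be finite. Its number of scales is $N(\Delta):=\#\{\lfloor\log T\rfloor:T\in\Delta\}$. Put
\[
V(\Delta):=1+\sum_i\Big(1-\frac{T_i}{T_{i+1}}\Big),\qquad
W(\Delta):=1+\sum_i h\Big(\frac{T_{i+1}}{T_i}\Big),
\]
where
\[
h(R):=\Big(1-\frac1R\Big)\Big(\frac{2R-2}{2R-1-R^{-1/d}}\Big)^d .
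\]
For $r\ge2$ let $\mathcal P_r(\Delta)$ be the set of $(v,w)\in\R^D\times\R^D$ with $0\le v_D<w_D$ such that $v+\Z w$ has at least $r$ points in $T^{-1/d}B\times[0,T]$ for some $T\in\Delta$. Put
\[
U_r(\Delta):=\vol\mathcal P_r(\Delta)/\vol\mathcal P_r(\{1\}).
\]
All these quantities are $0$ for $\Delta=\varnothing$.
\end{definition}

\begin{definition}
A sequence of finite sets $\Delta_n\subset[r,\infty)$ is \emph{admissible} if $N(\Delta_n)\to\infty$. It is \emph{sparse} if in addition, for every $R$, only $o(|\Delta_n|)$ of the ratios $T_{i+1}/T_i$ are at most $R$. It is \emph{lacunary} if it satisfies \eqref{lac}.
\end{definition}

Each of $V,W,U_r$ is comparable to $N$, and is asymptotic to $|\Delta_n|$ along sparse sequences (Section \ref{sec:vol}). Let $\omega$ and $\omega^*$ be the volumes of $B$ and of the dual unit ball, and set
\[
\beta:=\frac{\omega^*}{2^dD(D+1)\zeta(D)},\qquad
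c_r:=\frac{\omega^2}{2\zeta(D)}\Big(\frac1{(r-1)^D}-\frac1{r^D}\Big).
\]
For $B=[-1,1]$, the numbers $\omega,\beta,c_r$ are the constants in \eqref{DGN}. We call $\xi$ irrational if it has infinite order in $\T^d$. Our main results are the next three theorems.

\begin{thm}\label{A}
Let $\xi\in\T^d$ be irrational and let $(\Delta_n)$ be admissible. Then
\[
V(\Delta_n)\,\mm^{(1)}_\xi(\Delta_n)\Rightarrow\Wei(\omega,1),\qquad
\frac{\MM^{(r)}_\xi(\Delta_n)}{W(\Delta_n)}\Rightarrow\Fre(\beta,1)\quad\text{for all }r\ge1 .
\]
\end{thm}

\begin{thm}\label{B}
Let $r\ge2$ and $\xi\in\T^d\setminus\{0\}$. With $\varphi$ denoting Euler's function, put
\[
\Theta(q):=q^2\quad\text{if }d=1,\qquad \Theta(q):=\big(q^{d+1}/\varphi(q)\big)^2\quad\text{if }d\ge2 .
\]
The limit law
\begin{equation}\label{law}
U_r(\Delta_n)^{1/2}\,\mm^{(r)}_\xi(\Delta_n)\Rightarrow\Wei(c_r,2)
\end{equation}
holds
\begin{enumerate}
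\item[(i)] for all admissible $(\Delta_n)$ if and only if $\log(1/\|q\xi\|)=o(\Theta(q))$;
\item[(ii)] for all sparse $(\Delta_n)$ if and only if $\log(1/\|q\xi\|)=O(\Theta(q))$;
\item[(iii)] for all lacunary $(\Delta_n)$ if and only if $\log(1/\|q\xi\|)=O(\Theta(q)\log q)$.
\end{enumerate}
Here $q\to\infty$ and $\log(1/0)=\infty$.
\end{thm}

For an integer $Q\ge2$ put
\[
J(Q):=Q^D\prod_{p\mid Q}(1-p^{-D}),\qquad
\kappa_r(Q):=\frac1{\zeta(D)J(Q)}\sum_{\substack{1\le a\le Q\\(a,Q)=1}}\Big(r-1+\frac aQ\Big)^{-D}.
\]

\begin{thm}\label{C}
Let $\xi\in\T^d$ have finite order $Q\ge2$ and let $(\Delta_n)$ be admissible. Then for all $r\ge1$,
\[
V(\Delta_n)\,\mm^{(r)}_\xi(\Delta_n)\Rightarrow\Wei(\omega\kappa_r(Q),1),\qquad
\frac{\MM^{(r)}_\xi(\Delta_n)}{W_Q(\Delta_n)}\Rightarrow\Fre(\beta,1),
\]
where $W_Q$ is given by \eqref{WQ}. If $d=1$ and $(\Delta_n)$ is sparse, then $W_Q(\Delta_n)\sim|\Delta_n|$.
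\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item These theorems give the exact range of validity of \eqref{DGN} under the hypothesis \eqref{lac}. The Fr\'echet law holds for every $\xi\ne0$. The Weibull law for $r=1$ holds exactly for irrational $\xi$, because $\kappa_1(Q)<1$. The law for $r\ge2$ holds exactly for the irrational $\xi$ whose continued fraction denominators satisfy
\[
\log q_{k+1}=O(q_k^2\log q_k).
\]
\item We have $V(\Delta_n)\sim|\Delta_n|$ if and only if $(\Delta_n)$ is sparse. So sparseness is the weakest condition on an admissible sequence under which \eqref{DGN} holds as written.
\item Theorem \ref{master} describes the distribution of $\mm^{(r)}_\xi$ also when the conditions of Theorem \ref{B} fail.
\end{enumerate}

Since no separation of times is needed, we can take extremes over all $T$.

\begin{cor}\label{full}
For every irrational $\xi\in\T^d$ and every $r\ge1$, as $R\to\infty$,
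\[
\log R\inf_{1\le T\le R}k^{(1)}_\xi(T;\cdot)\Rightarrow\Wei(\omega,1),\qquad
\sup_{r\le T\le R}\frac{k^{(r)}_\xi(T;\cdot)}{\log R}\Rightarrow\Fre\Big(\big(\tfrac{2d}{2d+1}\big)^d\beta,1\Big).
\]
\end{cor}

The arithmetic of $\xi$ also enters the logarithm law.

\begin{cor}\label{loglaw}
Let $r\ge2$ and $\xi\in\T^d\setminus\{0\}$, and put
\[
\upsilon:=\limsup_{q\to\infty}\frac{\log\log(3+1/\|q\xi\|)}{\log q}\in[0,\infty].
\]
Then for almost every $\alpha$,
\[
\limsup_{T\to\infty}\frac{-\log k^{(r)}_\xi(T;\alpha)}{\log\log T}=1-\frac d{\max\{\upsilon,2d\}} .
\]
\end{cor}

The value $1/2$ was obtained by Dolgopyat, Fayad and Liu \cite[Theorem 4.7]{DFL} for almost every $\xi$, and in \cite[Corollary 1.7]{DGN} for $d=1$ and $\xi$ of Diophantine type. In fact every value in $[1/2,1]$ occurs. For example, $d=1$ and $\log q_{k+1}\asymp q_k^3$ give $2/3$.

Weibull laws on spaces of lattices under condition \eqref{lac} are due to Bj\"orklund and Gorodnik \cite{BG}. The same condition is used by Gorodnik and Ouaggag \cite{GO} for approximation on spheres. Aggarwal, Das and Ghosh \cite{ADG} prove a central limit theorem for fixed shifts under a Diophantine condition, and ask what happens for arbitrary shifts. Our results answer the analogous question for extreme values. We do not treat the homogeneous problem $\xi=0$.

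\section{Notation and setup}

\subsection{Notation}
Let $G':=\mathrm{SL}_D(\R)$ and $G:=G'\ltimes\R^D\subset\mathrm{GL}_{D+1}(\R)$. We write $|\cdot|$ for Euclidean and operator norms, and $\Bb_x$ for the ball of radius $x$ about $0$ in $\R^D$. Let $X$ be the space of affine unimodular lattices $\Ll=\Lambda+v$. The dual of $\Lambda$ is $\Lambda^*$, its set of primitive vectors is $\Lambda_{\rm pr}$, and its successive minima are $\lambda_i(\Lambda)$.

For $2\le Q\le\infty$ we define a $G'$-invariant probability measure $\mu_Q$ on $X$. The lattice $\Lambda$ is Haar random. If $Q<\infty$, then $v$ is uniform among the $J(Q)\asymp Q^D$ points of order $Q$ in $\R^D/\Lambda$. If $Q=\infty$, then $v$ is uniform in $\R^D/\Lambda$. For finite $Q$ the support of $\mu_Q$ is a single $G'$-orbit, with stabiliser a congruence subgroup of index $J(Q)$; see \cite{MS}. The letter $\mu$ without a subscript is the M\"obius function. Implied constants never depend on $Q$ or on the sampling set, unless this is indicated.

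For $(x,y)\in\R^d\times\R$ put $a_T(x,y):=(T^{1/d}x,y/T)$ and $u(\alpha)(x,y):=(x+y\alpha,y)$. Set
\[
\Ll_\alpha:=u(\alpha)\big(\Z^D-(\xi,0)\big),\qquad E_t:=t^{1/d}B\times[0,1],\qquad \eta:=t^{1/D}.
\]
Then $E_t=a_\eta(\eta E_1)$ and
\begin{equation}\label{comm}
a_T\Ll_{\alpha+z}=u(T^{D/d}z)\,a_T\Ll_\alpha .
\end{equation}
If $t/T$ is smaller than a constant depending on $B$, then
\begin{equation}\label{dani}
k^{(r)}_\xi(T;\alpha)\le t\iff\#(a_T\Ll_\alpha\cap E_t)\ge r .
\end{equation}

We use the following classical facts. The mean of $\sum_{w\in\Lambda\setminus0}f(w)$ is $\int f$ (Siegel \cite{Sie}). For $D\ge3$, the mean of $\sum f(v,w)$ over linearly independent $v,w\in\Lambda$ is $\iint f$ (Rogers \cite{Rog}). Restricting to primitive $w$ divides both means by $\zeta(D)$. For $D=2$, independent lattice vectors satisfy $|v||w|\ge1$. So in every dimension, if $xy<1$,
\begin{equation}\label{pairs}
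\text{$\Lambda$ has on average $O((xy)^D)$ independent pairs in $\Bb_x\times\Bb_y$.}
\end{equation}
The lattice $\Lambda^*$ is also Haar random, and $\lambda_i(\Lambda)\lambda_{D+1-i}(\Lambda^*)\asymp1$ \cite[Chapter VIII]{Cas}. In particular,
\begin{equation}\label{hole}
\text{if $\Ll$ misses some ball of radius $x$, then $\lambda_1(\Lambda^*)\ll1/x$.}
\end{equation}

\subsection{Method of proof}
For a Liouville shift, $a_T\Ll_\alpha$ does not equidistribute at a polynomial rate, so the method of \cite{BG,DGN} does not apply. We instead choose one rational approximation to $\xi$, whose denominator $Q$ depends on $N(\Delta)$. Apart from a negligible number of scales, $a_T\Ll_\alpha$ follows $\mu_Q$ up to the time $\|Q\xi\|^{-d}$ and $\mu_\infty$ afterwards. Approximating the shift by scale-dependent rationals is a known device in inhomogeneous approximation \cite{Sch,AHR}.

An extreme value is almost always caused by a single point, arithmetic progression or family of hyperplanes. We count these objects rather than the times at which they act. Correlations at short range are controlled by enclosing the targets in rotation-invariant sets, to which the decay of spherical matrix coefficients applies, as in \cite{KY}. The limit law then follows from a recursion in the manner of O'Brien \cite{OB}.

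\subsection{Structure of the paper}
Sections \ref{sec:vol}, \ref{sec:smooth} and \ref{sec:equi} contain the volume, smoothing and equidistribution estimates, all uniform in $Q$. Section \ref{sec:master} combines them into a formula valid for every non-zero shift. The limit laws are deduced in Section \ref{sec:proofs} and the logarithm law in Section \ref{sec:log}.

\section{Volume estimates}\label{sec:vol}

For one sampling time and $d=1$, the volumes under $\mu_\infty$ were computed by Str\"ombergsson and Venkatesh \cite{SV}. Lattices avoiding large convex sets are studied in \cite{Str11}. We need versions for many times that are uniform in $Q$.

\subsection{Mean value formulas}
If $\ell\in\Lambda^*_{\rm pr}$, then $\ell\cdot\Ll=\theta+\Z$ for some $\theta$. Given $\Lambda$ and $\ell$, let $\rho_Q$ be the law of $\theta$, viewed as a periodic measure on $\R$. It is symmetric, $\rho_\infty$ is Lebesgue measure, and M\"obius inversion gives
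\[
\rho_Q(j/Q)=\frac{Q^d}{J(Q)}\sum_{k\mid(j,Q)}\frac{\mu(k)}{k^d}\ll\frac1Q .
\]
Since $\sum_k k^{-1}\min\{1,y/k\}\ll\log(2+y)$, we have for $x>0$
\begin{equation}\label{rho}
\rho_Q((0,x])=\frac{Q^d}{J(Q)}\sum_{k\mid Q}\frac{\mu(k)}{k^d}\Big\lfloor\frac{Qx}k\Big\rfloor
=x+O\Big(\frac{\log(2+Qx)}Q\Big).
\end{equation}
The next lemma is a variant of the moment formulas in \cite{GKY,HL}.

\begin{lem}\label{mean}
Let $f\ge0$. The $\mu_Q$-mean of $\sum_{v\in\Ll}f(v)$ is $\int f$. The $\mu_Q$-mean of $\sum_{w\in\Lambda_{\rm pr}}\sum_{v\in\Ll}f(v,w)$ is
\[
\frac1{\zeta(D)}\int_{\R^D}\bigg(\frac1{J(Q)}\sum_{\substack{a\in\Z\\(a,Q)=1}}f\Big(\frac aQw,w\Big)+\int f(v,w)\,dm_{Q,w}(v)\bigg)dw,
\]
where the first term is absent if $Q=\infty$. If $d\ge2$ or $Q=\infty$, then $m_{Q,w}$ is Lebesgue measure. Otherwise, choosing $w'$ with $\det(w,w')=1$,
\[
\int g\,dm_{Q,w}=\sum_{j\ne0}\rho_Q(j/Q)\int_\R g\Big(xw+\frac jQw'\Big)dx .
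\]
In all cases $m_{Q,w}(\Bb_x)\ll x^D$.
\end{lem}

\begin{proof}
For $Q=\infty$, average over the translation and apply Siegel's formula. Let $Q<\infty$. Given $\Lambda$, the average of $\sum_{v\in\Ll}$ is $J(Q)^{-1}\sum_{k\mid Q}\mu(k)\sum_{v\in(k/Q)\Lambda\setminus0}$, and $\sum_{k\mid Q}\mu(k)(Q/k)^D=J(Q)$. So Siegel's formula gives the first claim. The points of order $Q$ on $\R w$ give the first term of the second claim. For $d\ge2$, Rogers' formula gives the other term.

For $d=1$, unfolding the sum over $w$ gives the measure $dw/\zeta(2)$, with $\Lambda=\Z w+\Z(w'+bw)$ and $b$ uniform in $[0,1)$. The points of order $Q$ on the line $\R w+(j/Q)w'$ are $Q^{-1}((i+bj)w+jw')$ with $\gcd(i,j,Q)=1$. For $j\ne0$ this condition has period $|j|$ in $i$. Averaging over $b$ therefore gives the constant density $J(Q)\rho_Q(j/Q)$ along the line. Finally, $\Bb_x$ meets at most $2Qx|w|$ of these lines, and each contributes $O(x/(Q|w|))$.
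\end{proof}

\subsection{Targets and witnesses}
We treat three cases together. In each we define a target $A_t\subset X$, a number $p_Q$, a countable collection of \emph{witnesses} attached to every $\Ll$, and a set $\tilde A_t$ of possible witnesses.

\smallskip\noindent\textbf{Case I} (minima, $r=1$). Let $A_t:=\{\Ll:\Ll\cap E_t\ne\varnothing\}$ and $p_Q:=t$. The witnesses are the points $v\in\Ll$ such that the segment $[0,v)$ misses $\Ll$. Let $\tilde A_t:=E_t$.

\smallskip\noindent\textbf{Case II} (minima, $r\ge2$). Let $A_t:=\{\Ll:\#(\Ll\cap E_t)\ge r\}$, $p_Q:=t^2+t\varphi(Q)Q^{-D}$ and $p_\infty:=t^2$. The witnesses are the progressions $v+\Z w$ with $v\in\Ll$ and $w\in\Lambda_{\rm pr}$. Let $\tilde A_t$ consist of the progressions with at least $r$ points in $E_t$.

\smallskip\noindent\textbf{Case III} (maxima). Let $A_t:=\{\Ll:\#(\Ll\cap E_t)<r\}$ and $p_Q:=1/t$. The witnesses are the families of hyperplanes $\{z:\ell\cdot z\in\theta+\Z\}$ that contain $\Ll$, with $\ell\in\Lambda^*_{\rm pr}$. Let $\tilde A_t$ consist of the families that miss $E_t$.

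\smallskip
If $\Ll$ has a witness in $\tilde A_t$, then $\Ll\in A_t$. Let $\sigma_Q(Y)$ be the $\mu_Q$-mean number of witnesses in $Y$. This is a $G'$-invariant measure. For finite $S\subset(0,\infty)$ put
\[
A_t(S):=\bigcup_{T\in S}a_T^{-1}A_t,\qquad \tilde A_t(S):=\bigcup_{T\in S}a_T^{-1}\tilde A_t,\qquad
\Sigma_Q(S,t):=\sigma_Q(\tilde A_t(S)).
\]
For $0<\theta<1$ let $\psi_S(\theta)$ be the area of the set of $(x,y)\in\R_{>0}^2$ such that
\begin{equation}\label{miss}
(x/T)^{1/d}<\min\{1-\theta,\ \theta-yT\}
\end{equation}
for some $T\in S$. Define
\begin{equation}\label{WQ}
W_Q(S):=2^dD(D+1)\int_{(0,1)}\psi_S\,d\rho_Q .
\end{equation}
We have $V\asymp N$ because $1-e^{-x}\asymp\min\{1,x\}$, and $W\asymp V$ because $h(R)\asymp1-1/R$. Also
\begin{equation}\label{kappa}
\kappa_1(Q)=\frac{\sum_{1\le a\le Q,\,(a,Q)=1}a^{-D}}{\sum_{a\ge1,\,(a,Q)=1}a^{-D}}=1-O(Q^{-d}),\qquad
\kappa_r(Q)\asymp\frac{\varphi(Q)}{Q^D}\quad(r\ge2).
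\end{equation}
Put $\kappa_1(\infty):=1$, and $\kappa_r(\infty):=0$ for $r\ge2$.

\begin{lem}\label{Sigma}
In Cases I, II and III respectively, $\Sigma_Q(S,t)$ equals
\[
\omega\kappa_1(Q)V(S)\,t,\qquad \omega\kappa_r(Q)V(S)\,t+\Phi_Q(S,t),\qquad \beta W_Q(S)/t .
\]
Here the following hold uniformly in $S$.
\begin{enumerate}
\item[(a)] If $d\ge2$ or $Q=\infty$, then $\Phi_Q(S,t)=c_rU_r(S)t^2$.
\item[(b)] If $d=1$, then $0\le\Phi_Q(S,t)\ll N(S)t^2$. Moreover $\Phi_Q(S,t)=0$ if $2Qt<1$, and $\Phi_Q(S,t)=c_rU_r(S)t^2+o(N(S)t^2)$ as $Qt\to\infty$.
\item[(c)] We have $W_\infty=W$ and $W_Q(S)\asymp_QN(S)$. As $Q\to\infty$, $W_Q(S)=W(S)+o(N(S))$. If $d=1$, then $W_Q(\{1\})=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Slicing horizontally shows that $\vol\bigcup_{T\in S}a_T^{-1}E_t=\omega V(S)t$.

\emph{Case I.} For $Q<\infty$ the witnesses are the points $aw/Q\in\Ll$ with $w\in\Lambda_{\rm pr}$, $1\le a\le Q$ and $(a,Q)=1$. So $\sigma_Q=\kappa_1(Q)\vol$. For $Q=\infty$, almost surely every point of $\Ll$ is a witness.

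\emph{Case II.} Normalise progressions by $0\le v_D<w_D$ and apply Lemma \ref{mean}. The progression $(a/Q+\Z)w$ with $1\le a\le Q$ has at least $r$ points in $a_T^{-1}E_t$ exactly when $(r-1+a/Q)w\in a_T^{-1}E_t$. This gives the first term. Let $\Phi_Q$ be the contribution of $m_{Q,w}$.

In (a), scaling gives $\Phi_Q=t^2\vol\mathcal P_r(S)/\zeta(D)$. Let $n$ be the number of points of $v+\Z w$ in $E_1$. By convexity, the integral of $(n-k)_+$ over normalised $(v,w)$ is
\[
\vol\{(v,w):w_D>0,\ v\in E_1,\ v+kw\in E_1\}=\omega^2/(2k^D).
\]
Since $1_{n\ge r}=(n-r+1)_+-(n-r)_+$, we get $\vol\mathcal P_r(\{1\})=\zeta(D)c_r$. This proves (a).

For (b), let $\phi(y)$ be the volume of the set of $(x,w)$ with $0\le x<1$, $w_2>0$ and $(x+\Z)w+yw'\in\tilde A_1(S)$. With $\tilde A_t(S)$ in place of $\tilde A_1(S)$, this volume is $t\phi(y/t)$. Hence
\[
\Phi_Q=\frac t{\zeta(2)}\sum_{j\ne0}\rho_Q(j/Q)\,\phi\Big(\frac j{Qt}\Big),\qquad
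\Phi_\infty=\frac{t^2}{\zeta(2)}\int_\R\phi .
\]
We may take $B=[-1,1]$ here, since another norm only rescales $t$, and we understand the condition $2Qt<1$ in this normalisation. The step $w$ lies in $\bigcup_T[-2/T,2/T]\times(0,T]$, so $\phi\ll N(S)$. Two points of $a_T^{-1}E_1$ have determinant at most $2$ in absolute value, so $\phi(y)=0$ for $|y|>2$. The first two claims follow.

Since $t\phi(y/t)$ is non-decreasing in $t$, the function $\phi(y)/|y|$ is monotone on each half-line. So $\phi$ has variation $O(N(S)/\delta)$ on $\{|y|\ge\delta\}$. Partial summation with \eqref{rho} on this set, and the trivial bound on $|y|<\delta$, give
\[
|\Phi_Q-\Phi_\infty|\ll N(S)t^2\Big(\delta+\frac{\log(2+Qt)}{\delta Qt}\Big)\qquad(0<\delta<1).
\]
This proves (b).

\emph{Case III.} Write $\ell=(\ell',y)$ with $y>0$ and take $0\le\theta<1$. Then $d\sigma_Q=\zeta(D)^{-1}d\ell\,d\rho_Q(\theta)$. Put $x:=t|\ell'|_*^d$, where $|\cdot|_*$ is the dual norm. Then
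\[
\ell\cdot a_T^{-1}E_t=\big[-(x/T)^{1/d},\ (x/T)^{1/d}+yT\big].
\]
This interval misses $\theta+\Z$ exactly when \eqref{miss} holds. The image of $d\ell'$ is $\omega^*dx/t$, and the formula follows.

For fixed $(x,y,\theta)$, the $T$ satisfying \eqref{miss} form an interval. So inclusion--exclusion for $W_\infty$ involves only single times and pairs of consecutive times. For the pair of times $1$ and $R\ge1$, the set of allowed $\theta$ has length $(1-F)_+$, where
\[
F:=\max\{2x^{1/d}+y,\ (1+R^{-1/d})x^{1/d}+Ry\}.
\]
The area of $\{F<s\}$ is proportional to $s^D$. Therefore
\[
\iint(1-F)_+=\frac1{D+1}\int_0^{1/R}\min\Big\{\frac{1-y}2,\frac{1-Ry}{1+R^{-1/d}}\Big\}^ddy=\frac{1-h(R)}{2^dD(D+1)},
\]
where $h(1):=0$. To evaluate the integral, note that the two linear functions cross at the value $(R-1)/(2R-1-R^{-1/d})$. Thus $W_\infty=W$.

The region \eqref{miss} lies in $(0,T)\times(0,1/T)$ and contains a dilate of this rectangle by a factor depending only on $\theta$. Hence $V(S)\ll_\theta\psi_S(\theta)\le V(S)$, and $W_Q\asymp_QN$. The map $(x,y)\mapsto(x/c^d,y/c)$ shows that
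\[
\psi_S(\theta')\le c^D\psi_S(\theta),\qquad c:=\max\{\theta'/\theta,\ (1-\theta')/(1-\theta)\}.
\]
So the functions $\psi_S/V(S)$ are bounded and equicontinuous on compact subsets of $(0,1)$. By \eqref{rho}, $W_Q=W+o(N)$.

If $d=1$, then $\psi_{\{1\}}(\theta)+\psi_{\{1\}}(1-\theta)=\theta(1-\theta)$. Since $6n\sum_{j<n}\frac jn(1-\frac jn)=n^2-1$, we get
\[
W_Q(\{1\})=J(Q)^{-1}\sum_{k\mid Q}\mu(k)\big((Q/k)^2-1\big)=1.\qedhere
\]
\end{proof}

\subsection{Single scales and short windows}

\begin{lem}\label{hull}
Let $S\subset[e^j,e^{j+1})$ and $S'\subset[e^i,e^{i+1})$ be finite.
\begin{enumerate}
\item[(a)] We have $a_{e^j/\eta}A_t(S)\subset A^*$, where $A^*$ is an $\mathrm{SO}(D)$-invariant set, independent of $j$ and $S$, with $\mu_Q(A^*)\ll p_Q$.
\item[(b)] We have $\sigma_Q(\tilde A_t(S)\cap\tilde A_t(S'))\ll e^{-|i-j|}p_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\in S$, the map $a_{e^j/\eta}$ sends $a_T^{-1}E_t$ to $\eta\,a_{e^j/T}E_1$. For some constant $C$, this body lies in $\Bb_{C\eta}$ and contains $r$ disjoint balls of radius $\eta/C$.

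In Case I let $A^*$ be the set of $\Ll$ meeting $\Bb_{C\eta}$. In Case III take $A^*=\{\lambda_1(\Lambda^*)\le C'/\eta\}$, using \eqref{hole}. The first moment formulas bound the measures of these sets. In Case II let $A^*$ be the set of $\Ll$ with at least two points in $\Bb_{C\eta}$. By Lemma \ref{mean}, the progressions that meet $\Bb_{C\eta}$ and have step in a set $Y$ have $\sigma_Q$-measure
\begin{equation}\label{step}
\ll\big(t+\varphi(Q)Q^{-D}\big)\vol Y=p_Q\vol(Y)/t .
\end{equation}
Taking $Y=\Bb_{2C\eta}$ proves (a).

For (b), apply $a_{e^j/\eta}$ to a witness lying in both sets. Its point $v$, step $w$ or normal $\ell$ then lies in a ball about $0$ of radius $O(\eta)$, $O(\eta)$ or $O(1/\eta)$ respectively. It also lies in the image of that ball under $a_{e^{\pm(i-j)}}$. The intersection has $O(e^{-|i-j|})$ times the volume of the ball. Now use \eqref{step} in Case II, and the formulas for $\sigma_Q$ in the other cases.
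\end{proof}

The set function $U_r$ is monotone and subadditive. By (b) and Bonferroni's inequality, $U_r(S)=(1+O(1/R))|S|$ if all consecutive ratios in $S$ exceed $R\ge2$. The same argument applies to $W_Q$. Passing to such separated subsets, and using (b) again, we obtain
\begin{equation}\label{U}
U_r\asymp N,\qquad U_r(S\cup S')=U_r(S)+U_r(S')+O(1)\quad\text{if }\max S<\min S'.
\end{equation}
Along sparse sequences we also obtain $U_r(\Delta_n)\sim|\Delta_n|$ and $W_Q(\Delta_n)\sim W_Q(\{1\})|\Delta_n|$. The corresponding statements for $V$ and $W$ are clear from their definitions.

\begin{lem}\label{window}
Fix $m$. Let $t\to0$ in Cases I and II, and $t\to\infty$ in Case III. Uniformly in $Q$ and in finite sets $S$ with $\max S\le e^m\min S$,
\[
\mu_Q(A_t(S))=\Sigma_Q(S,t)+o(p_Q).
\]
\end{lem}

\begin{proof}
Constants may depend on $m$. By invariance we may replace the bodies $a_T^{-1}E_t$ by bodies $\eta\Omega\subset\Bb_{C\eta}$, where each $\Omega$ has the form $a_R^{-1}E_1$ with $1\le R\le e^m$. Let $A$ and $\tilde A$ be the resulting sets, and let $Z$ be the number of witnesses in $\tilde A$. The mean of $Z$ is $\Sigma_Q(S,t)$.

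\emph{Case I.} The bodies are star-shaped about $0$, so $A=\{Z\ge1\}$. Almost surely, two distinct witnesses in the upper half-space are linearly independent. If both lie in $\Bb_{C\eta}$, they have the form $v$ and $v+kw$, with $w\in\Lambda_{\rm pr}$, $|w|\le2C\eta/k$ and $v\notin\R w$. By Lemma \ref{mean}, $Z(Z-1)$ has mean $\ll t^2\sum_kk^{-D}\ll t^2$.

\emph{Case II.} If $\Ll\cap\Bb_{C\eta}$ is collinear, then $Z=1_A$. Suppose it is not, and put $n:=\#(\Lambda\cap\Bb_{2C\eta})$. Then $|Z-1_A|\le n^2$. For each non-zero $w\in\Lambda\cap\Bb_{2C\eta}$ choose $z\in\Lambda\cap\Bb_{2C\eta}$ outside $\R w$. For every $w'\in\Lambda\cap\Bb_{2C\eta}$, one of $w'$ and $w'+z$ lies outside $\R w$. So $\Lambda\cap\Bb_{4C\eta}$ contains at least $n(n-1)/2$ independent pairs. By \eqref{pairs}, the number of such pairs has mean $O(t^2)$.

Given $\Lambda$, choose $\ell\in\Lambda^*_{\rm pr}$ with $|\ell|\ll1$. If $\Ll$ meets $\Bb_{C\eta}$, then $\theta$ is within $O(\eta)$ of $\Z$. This has conditional probability $O(\eta+1/Q)$. Hence $|Z-1_A|$ has mean $\ll t^2(\eta+1/Q)$. This is $o(t^2)$ if $Q\ge t^{-1/(2D)}$. For smaller $Q$ we have $p_Q\ge t^{3/2}$, so it is again $o(p_Q)$.

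\emph{Case III.} Distinct witnesses in $\tilde A$ have independent normals of length $O(1/\eta)$. By \eqref{pairs}, $Z(Z-1)$ has mean $O(t^{-2})$. This gives the lower bound for $\mu_Q(A)$.

Conversely, suppose that $\#(\Ll\cap\eta\Omega)<r$. By \eqref{hole}, a shortest vector $\ell=(\ell',y)$ of $\Lambda^*$, taken with $y\ge0$, has length $O(1/\eta)$. By \eqref{pairs}, we have $\lambda_2(\Lambda^*)\ge\eta^{-1/2}$ outside a set of measure $O(t^{-3/2})$. Then $\Lambda$ has $D-1$ independent vectors of length $O(\eta^{1/2})$. Their products with $\ell$ are integers of size $o(1)$, so they span $\ell^\perp$. Every point of the family of hyperplanes attached to $\ell$ is therefore within $O(\eta^{1/2})$ of $r$ points of $\Ll$.

It follows that the family meets $\eta\Omega$ only within $O(\eta^{1/2})$ of the boundary. So, for a suitable $\eps\asymp\eta^{-1/2}$ and a representative $\theta\in\R$,
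\[
\ell\cdot\eta\Omega=[-a,a+b]\subset(\theta-1-\eps,\ \theta+\eps),\qquad a\asymp\eta|\ell'|,\quad b\ge0 .
\]
If $\theta\le\sqrt\eps$ or $\theta\ge1-\sqrt\eps$, then $|\ell'|\ll\sqrt\eps/\eta$. By Siegel's formula this has probability $o(1/t)$. Otherwise the family with parameters $(\ell/(1+\sqrt\eps),\theta)$ lies in $\tilde A$. The mean number of witnesses with this property is $(1+\sqrt\eps)^D\Sigma_Q(S,t)$. Since $\Sigma_Q(S,t)\ll1/t$, the upper bound follows.
\end{proof}

\section{Smooth approximations}\label{sec:smooth}

Lipschitz regularity is enough for our purposes. For $f:X\to\R$ put
\[
\Nn(f):=\sup|f|+\sup_{x\in X,\ 1\ne g\in G}\frac{|f(gx)-f(x)|}{|g-1|}.
\]
Then $\Nn(f\circ g)\le|g||g^{-1}|\Nn(f)$. We say that $Y\subset X$ has \emph{complexity} $L\ge1$ if membership of $\Ll$ in $Y$ is determined by the numbers $\#(\Ll\cap\Omega_i)$, for at most $L$ convex bodies $\Omega_i\subset\Bb_L$.

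\begin{lem}\label{smooth}
If $Y$ has complexity $L$ and $0<\delta<1$, there are functions $0\le f^-\le1_Y\le f^+\le1$ with $\Nn(f^\pm)\ll1/\delta$ and $\mu_Q(f^+-f^-)\ll L^{D+1}\delta$ for all $Q$.
\end{lem}

\begin{proof}
Give $X$ the distance induced by a right-invariant Riemannian metric on $G$. Take $f^+:=(1-\operatorname{dist}(\cdot,Y)/\delta)_+$ and $f^-:=\min\{1,\operatorname{dist}(\cdot,X\setminus Y)/\delta\}$. If these differ at $\Ll$, then some $g$ with $|g-1|\ll\delta$ changes one of the counts. So $\Ll$ has a point within $O(L\delta)$ of some $\partial\Omega_i$. These neighbourhoods have total volume $O(L^{D+1}\delta)$, and Lemma \ref{mean} applies.
\end{proof}

\section{Effective equidistribution}\label{sec:equi}

\subsection{Spectral gap and effective mixing}
We use the following known estimate.

\begin{thm}\label{gap}
There is $0<\tau\le1/2$, depending only on $d$, such that for all $2\le Q\le\infty$ and $g\in G'$,
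\[
\big|\mu_Q\big((f_1\circ g)f_2\big)-\mu_Q(f_1)\mu_Q(f_2)\big|\ll|g|^{-\tau}\Nn(f_1)\Nn(f_2).
\]
Only the Lipschitz constants along $G'$ on the support of $\mu_Q$ are needed. If $f_1$ and $f_2$ are $\mathrm{SO}(D)$-invariant, then $\Nn$ may be replaced by the $L^2(\mu_Q)$-norm.
\end{thm}

For $D\ge3$, the decay of $\mathrm{SO}(D)$-finite matrix coefficients is uniform over all unitary representations of $G'$ without invariant vectors \cite{HT,Oh}, and each $\mu_Q$ is ergodic. For $D=2$ and $Q<\infty$, uniformity is Selberg's $3/16$ theorem \cite{Sel}. For $D=2$ and $Q=\infty$, one also uses that a representation of $G$ without $\R^2$-invariant vectors is tempered on $G'$ \cite[Chapter V, \S3.3]{HT}. One passes to smooth vectors as in \cite[\S3]{KM99}, and to Lipschitz functions by convolution.

Applying the last assertion to $1_{A^*}$ gives, for $S$ and $S'$ as in Lemma \ref{hull},
\begin{equation}\label{anti}
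\mu_Q\big(A_t(S)\cap A_t(S')\big)\ll p_Q^2+e^{-\tau|i-j|/d}p_Q .
\end{equation}

\subsection{The two regimes}
The following is a theorem of Kim \cite[Theorem 1.3]{Kim}. The case $d=1$ goes back to Str\"ombergsson \cite{Str15}.

\begin{thm}\label{kim}
There are $0<\delta\le1$ and an $L^2$-Sobolev norm $\mathcal S$ on $C_c^\infty(X)$, weighted by a power of $\lambda_1(\Lambda)^{-1}$ and dominating the supremum norm, with the following property. Let $b\in\T^D$ be irrational and $R\ge1$. Let $z$ be the least positive integer such that, for some $1\le q\le z$, the point $qb$ is within $z^2R^{-1/(2d)}$ of $0$ in the supremum norm. If $g\in G'$ and $|g^{\pm1}|\le z^\delta$, then the average of $f(a_Ru(s)g(\Z^D+b))$ over $|s|\le1$ equals $\mu_\infty(f)+O(\mathcal S(f)z^{-\delta})$.
\end{thm}

We also need an elementary bound. For $T>\eps>0$,
\begin{equation}\label{cusp}
\Leb\big\{\alpha:\lambda_1\big((a_Tu(\alpha)\Z^D)^*\big)\le\eps\big\}\ll\eps^D .
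\end{equation}
Indeed, the dual vectors are $(T^{-1/d}n,\,T(k-n\cdot\alpha))$ with $(n,k)\in\Z^d\times\Z$. A non-zero one of length at most $\eps$ has $n\ne0$. There are $O(\eps^dT)$ possible $n$, and each contributes measure at most $2\eps/T$.

\begin{prop}\label{regimes}
There is $c>0$ such that the following hold for all $T\ge1$ and $H\ge2$. Write $I_T(f):=\int_{\T^d}f(a_T\Ll_\alpha)\,d\alpha$.
\begin{enumerate}
\item[(a)] If $\xi'\in\T^d$ has order $Q$ with $2\le Q\le H$, then
\[
|I_T(f)-\mu_Q(f)|\ll\big(H^DT^{-c}+T^{1/d}\|\xi-\xi'\|\big)\Nn(f).
\]
\item[(b)] If $\xi$ is irrational and $T\ge H^{8d}\max\{1,\|q\xi\|^{-d}\}$ for all $1\le q\le H$, then
\[
|I_T(f)-\mu_\infty(f)|\ll H^{-c}\Nn(f).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Replacing $\xi$ by $\xi'$ translates $a_T\Ll_\alpha$ by $O(T^{1/d}\|\xi-\xi'\|)$. So assume that $\xi=\xi'$. We use Margulis' thickening argument \cite{KM96}. Let $P\subset G'$ be the block lower triangular subgroup with blocks of sizes $d$ and $1$. In the coordinates $pu(\alpha)$, Haar measure on $G'$ is $dp\,d\alpha$, with $dp$ left-invariant.

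Take $0\le\chi\in C_c^\infty(\R^d)$ with $\sum_{n\in\Z^d}\chi(\cdot+n)=1$. Take a standard bump function $\phi_\eps$ of integral $1$ on the $\eps$-ball of $P$. Push $\phi_\eps(p)\chi(\alpha)\,dp\,d\alpha$ forward to $X$ by $pu(\alpha)\mapsto p\Ll_\alpha$. The image has a density $\Psi$ with respect to $\mu_Q$. This density is the covolume of the stabiliser of $\Ll_0$, which is $O(Q^D)$, times a sum over that stabiliser. The sum has $O(1)$ non-zero terms, because the stabiliser lies in $\mathrm{SL}_D(\Z)$. So $\Psi$ has Lipschitz norm $O(Q^D\eps^{-D^2})$.

Conjugation by $a_T$ does not expand $P$, and $\Ll_\alpha$ is periodic in $\alpha$. Hence
\[
I_T(f)=\mu_Q\big((f\circ a_T)\Psi\big)+O(\eps\Nn(f))
=\mu_Q(f)+O\big((\eps+Q^D\eps^{-D^2}T^{-\tau/d})\Nn(f)\big).
\]
Now take $\eps$ to be a small negative power of $T$.

(b) We may assume that $H$ is large. Put $R:=H^{8d}$ and $T':=T/R$. By \eqref{comm}, $I_T(f)$ is the average of $f(a_Ru(s)a_{T'}\Ll_\alpha)$ over $\alpha\in\T^d$ and $|s|\le1$. Write $a_{T'}\Ll_\alpha=g(\Z^D+b)$, where the columns of $g$ form a reduced basis. Then $|g|\ll1/\lambda_1(\Lambda^*)$ and $|g^{-1}|\ll|g|^d$. By \eqref{cusp}, $|g^{\pm1}|\le H^\delta$ outside a set of $\alpha$ of measure $O(H^{-\delta})$.

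Suppose in addition that $qb$ is within $H^{-2}$ of $0$ for some $q\le H$. Then
\[
g(\Z^D+qb)=\big\{\big(T'^{1/d}(k\alpha+n-q\xi),\ k/T'\big):(n,k)\in\Z^D\big\}
\]
contains a vector of length $O(1/H)$. Since $T'^{1/d}\|q\xi\|\ge1$, this vector has $k\ne0$. There are $O(T'/H)$ possible $k$, and each contributes measure $O(H^{-d}/T')$. Summing over $q$, these $\alpha$ have measure $O(H^{-d})$.

For all other $\alpha$, Theorem \ref{kim} applies with $z>H$. Thus $|I_T(f)-\mu_\infty(f)|\ll H^{-\delta}\mathcal S(f)$ for $f\in C_c^\infty(X)$.

Given a Lipschitz function $f$, multiply it by the indicator of $\{\lambda_1(\Lambda)\ge\eps\}$ and mollify at scale $\eps$. The result has $\mathcal S$-norm $\ll\eps^{-O(1)}\Nn(f)$, and differs from $f$ by $O(\eps\Nn(f))$ on $\{\lambda_1(\Lambda)\ge2\eps\}$. On the complement, $\lambda_1(\Lambda^*)\ll\eps^{1/d}$. By Siegel's formula and \eqref{cusp}, the complement has measure $O(\eps)$ for both $\mu_\infty$ and $I_T$. Take $\eps$ to be a small negative power of $H$.
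\end{proof}

\section{An exponential formula for every shift}\label{sec:master}

Fix $\xi\ne0$. Given a finite set $\Delta\subset[r,\infty)$, put $N:=N(\Delta)$ and $H:=\exp(\log^3N)$. From now on, $Q$ is the least integer in $[1,H]$ that minimises $\|Q\xi\|$. Put
\[
T_*:=\|Q\xi\|^{-d},\qquad\Delta^-:=\Delta\cap(0,T_*),\qquad\Delta^+:=\Delta\setminus\Delta^-,\qquad N^\pm:=N(\Delta^\pm).
\]
If $\xi$ is irrational, then $Q\to\infty$ as $N\to\infty$. If $\xi$ has finite order, then for large $N$ this order is $Q$, and $\Delta=\Delta^-$.

Lift $\xi$ to $\R^d$ and let $P\in\Z^d$ be a nearest point to $Q\xi$. By minimality of $Q$, the point $\xi':=P/Q$ has order exactly $Q$. If $q\le H$ and $P'\in\Z^d$ is nearest to $q\xi$, then $|qP-QP'|\ll H\|q\xi\|$. So, for large $N$,
\begin{equation}\label{divides}
q\le H\ \text{ and }\ \|q\xi\|\le H^{-2}\quad\Longrightarrow\quad Q\mid q .
\end{equation}

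Let $\mathcal E$ be the event $\{\mm^{(r)}_\xi(\Delta)\le t\}$ in Cases I and II, and $\{\MM^{(r)}_\xi(\Delta)>t\}$ in Case III.

\begin{thm}\label{master}
Let $\Delta$ and $t$ vary so that $N\to\infty$ and $|\Delta|\le N^3$. Assume that $t\ll N^{-1}$ in Case I, $t\ll N^{-1/2}$ in Case II, and $t\asymp N$ in Case III. Then
\begin{equation}\label{formula}
1-\Leb(\mathcal E)=\exp\big(-\Sigma_Q(\Delta^-,t)-\Sigma_\infty(\Delta^+,t)\big)+o(1).
\end{equation}
Moreover, with $\Pi:=N^-p_Q+N^+p_\infty$,
\begin{equation}\label{union}
\Leb(\mathcal E)\ll\Pi+N^{-1/2}\log^4N .
\end{equation}
\end{thm}

The assumption $|\Delta|\le N^3$ is harmless, as Section \ref{thin} shows.

\begin{proof}
Put $M:=\log^2N$ and $K:=\log^4N$. Consider the $N$ integers $j$ for which $S_j:=\Delta\cap[e^j,e^{j+1})$ is non-empty. Call $j$ \emph{bad} if $j\le K$ or $|j-\log T_*|\le K$, and \emph{good} otherwise.

\smallskip\noindent\emph{Step 1: bad scales.}
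In Cases I and II we have $t<\|\xi\|^d$ for large $N$. If $k^{(r)}_\xi(T;\alpha)\le t$ for some $T\in S_j$, then $\|q\alpha-\xi\|^d\le te^{-j}$ for some $1\le q\le e^{j+1}$. This has probability $O(t)$.

In Case III, suppose that $k^{(r)}_\xi(T;\alpha)>t$ for some $T\in S_j$. Then $e^j\gg t$, and $\Ll_\alpha\cap a_T^{-1}E_t$ lies in fewer than $r$ horizontal hyperplanes. So $a_{e^j/\eta}\Ll_\alpha$ misses a ball of radius $\gg\eta$. By \eqref{hole} and \eqref{cusp}, this has probability $O(1/t)$.

The bad scales thus contribute $O(KN^{-1/2})$ to $\Leb(\mathcal E)$. From now on, $i$ and $j$ denote good scales.

\smallskip\noindent\emph{Step 2: one and two scales.}
Put $Q_j:=Q$ if $j<\log T_*$, and $Q_j:=\infty$ otherwise. Write $\nu_j:=\mu_{Q_j}$ and $\pi_j:=p_{Q_j}$. Then $\pi_j\ll N^{-1/2}$ and $\sum_j\pi_j\le\Pi$. Also $Q_i=Q_j$ whenever $|i-j|\le M$. Since $K/\log H\to\infty$, Proposition \ref{regimes} gives
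\begin{equation}\label{good}
|I_{e^j}(f)-\nu_j(f)|\ll H^{-c}\Nn(f).
\end{equation}
Since $M=o(\log H)$, Lemma \ref{smooth} now gives
\[
\Leb\{\alpha:a_{e^j}\Ll_\alpha\in Y\}=\nu_j(Y)+O(N^{-3})
\]
for every $Y$ of complexity $e^{O(M)}$.

By \eqref{dani}, the part of $\mathcal E$ coming from scale $j$ is $F_j:=\{\alpha:\Ll_\alpha\in A_t(S_j)\}$. Lemma \ref{hull} and \eqref{anti} give, for $j-M\le i<j$,
\begin{equation}\label{two}
\Leb(F_j)\ll\pi_j+N^{-3},\qquad
\Leb(F_i\cap F_j)\ll\pi_j^2+e^{-\tau(j-i)/d}\pi_j+N^{-3}.
\end{equation}
The first bound and Step 1 prove \eqref{union}.

\smallskip\noindent\emph{Step 3: independence of the distant past.}
Fix $m\ge1$ and put
\[
S_j':=\bigcup_{j-m\le i<j}S_i,\qquad Y_j:=a_{e^j}\big(A_t(S_j)\setminus A_t(S_j')\big),\qquad\gamma_j:=\nu_j(Y_j)\ll\pi_j .
\]
Let $G_j:=\{\alpha:a_{e^j}\Ll_\alpha\in Y_j\}$. Let $P_j$ be the event that no $F_i$ with $i<j-M$ occurs. We claim that
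\begin{equation}\label{indep}
\Leb(P_j\cap G_j)=\gamma_j\Leb(P_j)+O(N^{-3}).
\end{equation}

Let $z=e^{M/2-jD/d}s$ with $s\in[0,1]^d$. The event $P_j$ is determined by the inequalities $\|q\alpha-\xi\|\le(t/T)^{1/d}$ with $q\le T$, $T\in\Delta$ and $T<e^{j-M+1}$. Replacing $\alpha$ by $\alpha+z$ changes the truth value of one such inequality on a set of measure $\ll(t/T)^{1-1/d}q|z|$. Summing over $q$ and $T$ gives
\[
\Leb\big(P_j\,\triangle\,(P_j-z)\big)\ll N^4e^{-M/2}\ll N^{-3}.
\]
Write $\bar f(x):=\int_{[0,1]^d}f(u(e^{M/2}s)x)\,ds$. Translating by $z$, averaging over $s$ and using \eqref{comm}, we get
\[
\Leb(P_j\cap G_j)=\int_{P_j}\overline{1_{Y_j}}(a_{e^j}\Ll_\alpha)\,d\alpha+O(N^{-3}).
\]

The set $Y_j$ has complexity $N^{O(1)}$. Lemma \ref{smooth} provides $f^-\le1_{Y_j}\le f^+$ with $\Nn(f^\pm)\le N^{O(1)}$ and $\nu_j(f^\pm)=\gamma_j+O(N^{-3})$. Let $f=f^\pm$. By Theorem \ref{gap},
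\[
\nu_j\big(|\bar f-\nu_j(f)|^2\big)\ll\Nn(f)^2\iint\big(e^{M/2}|s-s'|\big)^{-\tau}ds\,ds'\ll N^{O(1)}e^{-\tau M/2}.
\]
The function $|\bar f-\nu_j(f)|$ has $\Nn$-norm $e^{O(M)}$. So \eqref{good} and the Cauchy--Schwarz inequality give $I_{e^j}(|\bar f-\nu_j(f)|)\ll N^{-3}$. This proves \eqref{indep}.

\smallskip\noindent\emph{Step 4: the recursion.}
Assume first that $\Pi$ is bounded. For an integer $n$, let $x_n$ be the probability that no $F_i$ with $i\le n$ occurs. Then
\begin{gather*}
|x_{j-1}-x_j-\Leb(P_j\cap G_j)|\le\sum_{j-M\le i<j-m}\Leb(F_i\cap F_j),\\
|\Leb(P_j)-x_{j-1}|\le\sum_{j-M\le i<j}\Leb(F_i).
\end{gather*}
Since $M\pi_j\to0$ uniformly in $j$, \eqref{two} and \eqref{indep} give
\[
x_j=e^{-\gamma_j}x_{j-1}+O\big((e^{-\tau m/d}+o(1))\pi_j+N^{-2}\big).
\]
Iterating, and using Step 1, we find
\[
1-\Leb(\mathcal E)=\exp\Big(-\sum_j\gamma_j\Big)+O(e^{-\tau m/d})+o(1).
\]

Lemma \ref{window}, applied to $S_j\cup S_j'$ and to $S_j'$, gives
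\[
\gamma_j=\sigma_{Q_j}\big(\tilde A_t(S_j)\setminus\tilde A_t(S_j')\big)+o(\pi_j).
\]
By Lemma \ref{hull}(b), at a cost of $O(e^{-m}\pi_j)$ we may enlarge $S_j'$ to the union of all $S_i$ with $i<j$ and $Q_i=Q_j$. The sum over $j$ then telescopes on each side of $T_*$. By the same lemma, restoring the bad scales costs $O(KN^{-1/2})$. Hence
\[
\sum_j\gamma_j=\Sigma_Q(\Delta^-,t)+\Sigma_\infty(\Delta^+,t)+O(e^{-m})+o(1).
\]
Letting $N\to\infty$ and then $m\to\infty$ proves \eqref{formula}.

It remains to treat a subsequence on which $\Pi\to\infty$. This can only happen in Case II, and then $\kappa_r(Q)V(\Delta^-)t\to\infty$ by \eqref{kappa}. So the exponential in \eqref{formula} tends to $0$. Given $C>0$, decrease $t$ until $\omega\kappa_r(Q)V(\Delta^-)t=C$. This can only increase the left side of \eqref{formula}, and it makes $\Pi$ bounded. So the left side is at most $e^{-C}+o(1)$, and it also tends to $0$.
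\end{proof}

\section{Proofs of the limit laws}\label{sec:proofs}

\subsection{Thinning}\label{thin}
If $T\le T'\le e^\eps T$, then
\begin{equation}\label{mono}
a_T^{-1}E_t\subset a_{T'}^{-1}E_{e^\eps t},\qquad k^{(r)}_\xi(T';\alpha)\le e^\eps k^{(r)}_\xi(T;\alpha).
\end{equation}
Keep only the smallest and the largest element of $\Delta$ in each interval $[e^{i/N},e^{(i+1)/N})$. At most $2N^2$ elements remain. The numbers $N$ and $Q$ are unchanged, and $N^-$ does not increase. By \eqref{mono}, $\mm^{(r)}_\xi$ and $\MM^{(r)}_\xi$ change by a factor $1+O(1/N)$. By \eqref{mono} and Lemma \ref{Sigma}, so do $V$, $W$, $W_Q$ and $U_r$. Whenever we apply Theorem \ref{master}, we may therefore assume that $|\Delta|\le N^3$. Below we drop the index $n$ and fix $s>0$.

\subsection{Proof of Theorems \ref{A} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{A}]
Here $Q\to\infty$. In Case I take $t=s/V(\Delta)$. By Lemma \ref{Sigma} and \eqref{kappa},
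\[
\Sigma_Q(\Delta^-,t)+\Sigma_\infty(\Delta^+,t)=\omega t\big(\kappa_1(Q)V(\Delta^-)+V(\Delta^+)\big)\to\omega s .
\]
In Case III take $t=sW(\Delta)$. The same sum is then
\[
\beta\big(W_Q(\Delta^-)+W(\Delta^+)\big)/t\to\beta/s .
\]
Now apply \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For large $N$, the integer $Q$ is the order of $\xi$ and $\Delta=\Delta^-$. For minima take $t=s/V(\Delta)$. When $r\ge2$ we have $\Phi_Q\ll Nt^2\to0$. So $\Sigma_Q(\Delta,t)\to\omega\kappa_r(Q)s$ for every $r\geq 1$. For maxima take $t=sW_Q(\Delta)$, so that $\Sigma_Q(\Delta,t)=\beta/s$. Now apply \eqref{formula}. The last assertion follows from Lemma \ref{Sigma}(c) and the remark after \eqref{U}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Take for $\Delta$ a geometric progression joining the endpoints of the interval, with ratio tending to $1$. Then $V(\Delta)\sim\log R$. Also $W(\Delta)\sim(\frac{2d}{2d+1})^d\log R$, because $h(e^\eps)\sim(\frac{2d}{2d+1})^d\eps$ as $\eps\to0$. Apply Theorem \ref{A} and \eqref{mono}.
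\end{proof}

\subsection{Proof of Theorem \ref{B}}
Put $t:=sU_r(\Delta)^{-1/2}\asymp sN^{-1/2}$.

\begin{lem}\label{crit}
If $\xi$ is irrational and an admissible sequence satisfies $(N^-)^2=o(N\Theta(Q))$, then \eqref{law} holds along it.
\end{lem}

\begin{proof}
By \eqref{kappa} we have $\kappa_r(Q)\ll\Theta(Q)^{-1/2}$, so $\kappa_r(Q)V(\Delta^-)t\to0$. We also claim that
\[
\Phi_Q(\Delta^-,t)=c_rU_r(\Delta^-)t^2+o(1).
\]
For $d\ge2$ this is exact. For $d=1$ we pass to subsequences and use Lemma \ref{Sigma}(b). If $N^-=o(N)$, both sides are $o(1)$. If $N^-\gg N$, the hypothesis gives $N=o(Q^2)$, so $Qt\to\infty$.

By \eqref{U}, the exponent in \eqref{formula} therefore tends to $-c_rs^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Sufficiency.} Each condition forces $\xi$ to be irrational, so $Q\to\infty$. We verify the hypothesis of Lemma \ref{crit}, using $N^-\le N$ and $N^-\le1+\log T_*$.

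In (i) we have $N^-=o(\Theta(Q))$, which suffices.

In (ii) we have $N^-\ll\min\{N,\Theta(Q)\}$. Sparseness gives $N^-\le1+\log T_*/\log R+o(N)$ for every $R>1$. So $N^-=o(\max\{N,\Theta(Q)\})$, and we multiply the two bounds.

In (iii), lacunarity gives $N^-=o(\log T_*/\log N)$. This is $o(\Theta(Q))$ when $N\ge Q$. When $N<Q$, we have $N^-<Q=o(\Theta(Q))$.

\emph{Necessity.} For rational $\xi$, Theorem \ref{C} shows that \eqref{law} fails. Let $\xi$ be irrational and suppose that the relevant condition fails. Write $L:=\log(1/\|q\xi\|)$. Along some sequence $q\to\infty$ we have $L\ge\eps\Theta(q)$ with $\eps>0$ fixed. In (ii) we may also assume that $L/\Theta(q)\to\infty$, and in (iii) that $L/(\Theta(q)\log q)\to\infty$. Put
\[
N:=\Big\lfloor\frac{\eps\Theta(q)}{2r}\Big\rfloor,\qquad\Delta:=\big\{e^{jL/(2N)}:1\le j\le N\big\}.
\]
Since $L/(2N)\ge r$, we have $\Delta\subset[r,\infty)$ and $N(\Delta)=N$. The sequence is admissible in (i) and sparse in (ii). It is lacunary in (iii), because $\log N\asymp\log q$.

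For large $q$ we have $q\le H$. Hence $T_*\ge e^L$ and $\Delta=\Delta^-$. By \eqref{divides} we have $Q\mid q$, so $\Theta(Q)\le\Theta(q)\ll_\eps N$.

If $d\ge2$, then \eqref{formula} gives
\[
1-\Leb(\mathcal E)=\exp\big(-c_rs^2-\omega\kappa_r(Q)V(\Delta)t\big)+o(1).
\]
Here $\kappa_r(Q)V(\Delta)t\gg s(N/\Theta(Q))^{1/2}\gg_\eps s$, so \eqref{law} fails.

If $d=1$, then $Qt\ll_\eps s$. So $\Phi_Q(\Delta,t)=0$ for all sufficiently small $s$. For such $s$ we get $1-\Leb(\mathcal E)=e^{-b_qs}+o(1)$, with $b_q$ independent of $s$. This cannot converge to $e^{-c_rs^2}$ for two different values of $s$.
\end{proof}

\section{Logarithm laws}\label{sec:log}

\begin{proof}[Proof of Corollary \ref{loglaw}]
Put $\Delta_N:=\{e^j:r\le j<r+N\}$ and $t:=N^{-\gamma}$. Let $\gamma_0:=1-d/\max\{\upsilon,2d\}$. By \eqref{mono} it is enough to consider the times $T=e^j$.

\emph{Upper bound.} Let $\gamma>\gamma_0$. We have $\Pi\le N^{1-2\gamma}+N^{-\gamma}N^-Q^{-d}$. If $\upsilon=\infty$, then $\gamma>1$ and we use $N^-\le N$. Otherwise choose $\upsilon'>\max\{\upsilon,2d\}$ with $\gamma>1-d/\upsilon'$. Then $N^-\ll Q^{\upsilon'}$, so $N^-Q^{-d}\ll N^{1-d/\upsilon'}$. In both cases \eqref{union} bounds $\Leb(\mathcal E)$ by a negative power of $N$. The Borel--Cantelli lemma along $N=2^n$ shows that the limsup is at most $\gamma$ almost surely.

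\emph{Lower bound.} Suppose that $\gamma>0$ and that $\Leb(\mathcal E)\to1$ along some sequence of $N$. Then almost every $\alpha$ lies in infinitely many of these events. Almost surely $k^{(r)}_\xi(e^j;\alpha)>0$ for every $j$, so the minimising times tend to infinity. Hence the limsup is at least $\gamma$. We find such sequences for $\gamma$ arbitrarily close to $\gamma_0$.

If $\upsilon\le2d$, then $\xi$ is irrational. Let $N$ run through the integers at which $\|N\xi\|$ attains a new minimum. Then $Q\ge N$, so Lemma \ref{crit} applies. It gives $\Leb(\mathcal E)\to1$ for every $\gamma<1/2$.

If $\upsilon>2d$, choose $2d<\upsilon'<\upsilon$ and $1/2<\gamma<1-d/\upsilon'$. There are infinitely many $q$ with $\log(1/\|q\xi\|)\ge2q^{\upsilon'}$. Take $N:=\lfloor q^{\upsilon'}\rfloor$. Then $\Delta_N=\Delta_N^-$, and $Q\mid q$ by \eqref{divides}. Hence
\[
\Sigma_Q(\Delta_N,t)\gg N^{1-\gamma}\varphi(q)q^{-D}=N^{1-\gamma-d/\upsilon'-o(1)}\to\infty,
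\]
and \eqref{formula} gives $\Leb(\mathcal E)\to1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADG} G. Aggarwal, S. Das and A. Ghosh, \emph{Effective multi-equidistribution for translates of unipotent flows and central limit theorems in inhomogeneous Diophantine approximation}, arXiv:2605.00507.
\bibitem{AHR} D. Allen, M. Hauke-Treuer and F. A. Ram\'irez, \emph{The inhomogeneous Khintchine theorem in dimension two}, arXiv:2605.19582.
\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Poisson approximation and Weibull asymptotics in the geometry of numbers}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.
\bibitem{DGN} S. Das, A. Ghosh and S. Narasimhan, \emph{Extreme values and logarithm laws for toral translations}, arXiv preprint, August 2026.
\bibitem{DFL} D. Dolgopyat, B. Fayad and S. Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022).
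\bibitem{GKY} A. Ghosh, D. Kelmer and S. Yu, \emph{Effective density for inhomogeneous quadratic forms I: generic forms and fixed shifts}, Int. Math. Res. Not. (2022).
\bibitem{GO} A. Gorodnik and Z. Ouaggag, \emph{Extreme value laws for intrinsic Diophantine approximation on spheres}, arXiv:2609.21036.
\bibitem{HL} J. Han and S. B. Lee, \emph{Moment formulas of Siegel transforms with congruence conditions in dimension 2}, arXiv:2507.05905.
\bibitem{HT} R. Howe and E.-C. Tan, \emph{Non-Abelian Harmonic Analysis}, Springer, 1992.
\bibitem{KY} D. Kelmer and S. Yu, \emph{Shrinking targets problems for flows on homogeneous spaces}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{Kim} W. Kim, \emph{Effective equidistribution of expanding translates in the space of affine lattices}, Duke Math. J. 173 (2024); arXiv:2110.00706.
\bibitem{KM96} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).
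\bibitem{KM99} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999).
\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010).
\bibitem{OB} G. L. O'Brien, \emph{Extreme values for stationary and Markov sequences}, Ann. Probab. 15 (1987).
\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).
\bibitem{Rog} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{Sch} W. M. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. 110 (1964).
\bibitem{Sel} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965).
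\bibitem{Sie} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).
\bibitem{Str11} A. Str\"ombergsson, \emph{On the probability of a random lattice avoiding a large convex set}, Proc. Lond. Math. Soc. 103 (2011).
\bibitem{Str15} A. Str\"ombergsson, \emph{An effective Ratner equidistribution result for $\mathrm{SL}(2,\R)\ltimes\R^2$}, Duke Math. J. 164 (2015).
\bibitem{SV} A. Str\"ombergsson and A. Venkatesh, \emph{Small solutions to linear congruences and Hecke equidistribution}, Acta Arith. 118 (2005).
\end{thebibliography}
\end{document}
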